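\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}

\begin{document}

\title{Linear Complexity Hexahedral Meshes by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that a ball bounded by an even
number $n$ of quadrilaterals has a topological hexahedral mesh with $O(n)$
elements. We cut the ball into pyramids and merge them in adjacent pairs. Each
pair has a mirror symmetry, and can therefore be filled by a product
construction. The mesh is explicit and face-to-face, and has $34n$ elements; a
small change reduces this to $29n$. The proof uses neither the existence
theorem of Thurston and Mitchell nor a computer search.
\end{abstract}

\section{Introduction}

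In finite element mesh generation one often has to fill a region with hexahedra
after the quadrilaterals on its surface have been fixed, for instance because
they are shared with a neighboring region. Parity is an obstacle: a hexahedron
has six faces and an interior face is used twice, so the number $n$ of surface
quadrilaterals must be even. Thurston~\cite{Thu} and Mitchell~\cite{Mit} proved
that, for a ball and with curved elements allowed, there is no other obstacle.
Eppstein~\cite{Epp} proved that $O(n)$ elements then suffice.

The difficulty in Eppstein's theorem is concentrated in a few small cavities.
It is fairly easy to cut the ball into pieces of bounded complexity, but even
a piece with eight sides can be hard to mesh. The pieces arising in earlier
proofs were filled by the Thurston--Mitchell theorem, by a sequence of special
templates followed by a repair stage, or by computer.

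Here we choose pieces that are easy to mesh. If the boundary of a ball consists
of a quadrilateral mesh $D$ of a disk and the mirror image of $D$, the ball can
be filled by four layers of prisms over $D$ and one ring of hexahedra around
the rim. A perfect matching on the boundary faces cuts any input into $n/2$
balls of this kind. That is the whole construction, and the only substantial
result we quote is Tutte's matching theorem. As a byproduct we improve the
bound of $78n$ elements due to Verhetsel, Pellerin, and Remacle~\cite{VPR}, the
best that we know of.

\section{Statement of the problem}

We use the definitions of~\cite{Epp}. A {\em cell complex} is a finite family
of closed topological balls, called {\em cells}, whose relative interiors are
disjoint. The boundary of each cell must be a union of cells of lower
dimension, and {\em the intersection of any two cells must be a cell}. To
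shorten our statements we count the empty set as a cell. A {\em quadrilateral
mesh} of a surface, or a {\em hexahedral mesh} of a solid, is a cell complex
covering it in which every maximal cell has the face structure of a square, or
of a cube, respectively.

The input is a three-dimensional ball $P$ and a quadrilateral mesh $B$ of its
boundary, with an even number $n$ of faces. We seek a hexahedral mesh of $P$
whose boundary is exactly $B$. The graph of $B$ is simple, by the intersection
condition, and bipartite, because it is planar and its faces have even length.

We use two routine observations. First, when squares or cubes are glued
together along faces, the intersection condition need only be checked for
maximal cells: if two of these meet in a common face $F$, any two of their
faces meet in an intersection of faces of $F$. Second, a combinatorial
isomorphism between the boundary meshes of two balls is induced by a
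homeomorphism of the balls. (Extend it radially over the edges, then the faces,
then the interior.) So to mesh a ball we may mesh any model with an isomorphic
boundary.

\section{Eppstein's proof and its successors}

Thurston and Mitchell work with the curves dual to $B$. They span these curves
by immersed surfaces, using the theory of regular homotopy, and then add more
surfaces until the arrangement is dual to a cell complex. The result can have
quadratic size~\cite{Epp}.

Eppstein lines $P$ with a buffer layer, tetrahedralizes the rest, and splits
each tetrahedron into four hexahedra. He uses the bipartition of $B$ to make
the walls between buffer cells even, and a matching in the shortest-path metric
of the dual graph to make the cells themselves even. The resulting cells have
16 or 18 sides. They are filled by appeal to Thurston and Mitchell, an explicit
filling being left as an exercise. Erickson~\cite{Eri} extends this approach to
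domains of arbitrary topology. Verhetsel et al.~\cite{VPR} obtain their bound
by filling Erickson's two buffer cells through a computer search.

Carbonera and Shepherd~\cite{CS} give an explicit construction. It removes the
self-crossings of the dual curves, makes a transition to quadrilaterals split
into four, and closes the mesh with subdivided pyramids. It has $76n$ elements,
but some of them share more than one face. The further refinement needed to
obtain a cell complex raises the count to $5396n$; see~\cite{VPR}.

Several of our ingredients come from earlier work. Subdividing the edges that
lead inward from one color class is Eppstein's idea, and Carbonera and Shepherd
already treat adjacent boundary faces in pairs. The subdivision of a cone over
a bipartite graph in Step~2 below appears, for another purpose, in Avvakumov
and Hubard~\cite[Proposition~1.2]{AH}. That mirror symmetry makes a boundary
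fillable is the principle of the generalized Hexhoop of Schwartz and
Ziegler~\cite{SZ}, which builds on a template of Yamakawa and
Shimada~\cite{YS}; our Lemma~\ref{mirror} is an elementary topological
counterpart of that geometric construction. What we add is the observation that
every even mesh of the sphere reduces directly to the symmetric case.

\section{Mesh generation by reflection}
\label{main}

The construction has four steps.

\begin{enumerate}
\item Identify $P$ with a round ball, and cone $B$ to the center $o$. Call the
cone over a vertex a {\em spoke}, the cone over an edge a {\em wall}, and the
cone over a face a {\em pyramid}.

\item Color the vertices of $B$ black and white, so that adjacent vertices
differ. Put a new vertex at the midpoint of the spoke of each black vertex.
Every wall is now bounded by four edges. Split it into five quadrilaterals, by
drawing a smaller quadrilateral inside it and joining corresponding corners
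(Figure~\ref{fig}, left).

\item Partition the faces of $B$ into pairs that share an edge. Merge the two
pyramids of each pair into a {\em chamber}, by erasing the interior of the wall
between them.

\item The two halves of the boundary of a chamber are mirror images of each
other. Use this symmetry to fill the chamber with hexahedra.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0)--(4,0)--(2,4)--cycle;
\draw (1.2,.6)--(2.8,.6)--(2.1,2.4)--(1.45,1.7)--cycle;
\draw (0,0)--(1.2,.6) (4,0)--(2.8,.6) (2,4)--(2.1,2.4) (1,2)--(1.45,1.7);
\fill (0,0) circle (2.5pt);
\draw[fill=white] (4,0) circle (2.5pt);
\fill (1,2) circle (1.2pt);
\fill (2,4) circle (1.2pt);
\node[below] at (0,-.1) {$b$};
\node[below] at (4,-.1) {$w$};
\node[above] at (2,4) {$o$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[xscale=.9,yscale=.58]
\draw[dashed] (0,-4.5)--(0,4.5);
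\draw (0,-4)--(4,0)--(0,4)--cycle;
\draw[fill=gray!25] (4,0)--(2,-1)--(1,0)--(2,1)--cycle;
\draw (0,-3)--(2,-1) (0,0)--(1,0) (0,3)--(2,1);
\node at (2.2,0) {$S$};
\node[right] at (4,0) {$s_0=s_4$};
\node at (1.55,-1) {$s_1$};
\node at (.8,.35) {$s_2$};
\node at (1.55,1) {$s_3$};
\node[left] at (0,-4) {$a_0$};
\node[left] at (0,-3) {$a_1$};
\node[left] at (0,0) {$a_2$};
\node[left] at (0,3) {$a_3$};
\node[left] at (0,4) {$a_4$};
\end{tikzpicture}
\caption{Left: the wall over an edge $bw$. Right: rotating this triangle about
its vertical side gives a ball made of four slabs and a ring.}
\label{fig}
\end{figure}

We justify Steps 2, 3, and 4 with one lemma each.

\begin{lemma}
\label{walls}
The mesh $B$ and the subdivided walls together form a cell complex $K$.
\end{lemma}

\begin{proof}
Two faces of $B$, or two quadrilaterals of the same wall, intersect in a cell.
A quadrilateral of a wall meets the boundary of that wall in one edge or not at
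all. The wall boundaries together form a simple graph, so quadrilaterals of
different walls intersect in a cell. Finally, a quadrilateral of a wall meets
$\partial P$ in a cell of $B$, and so it intersects each face of $B$ in a cell.
\end{proof}

Tutte's theorem~\cite{Tut} says that a finite graph has a perfect matching if,
for each set $X$ of vertices, deleting $X$ leaves at most $|X|$ components of
odd order. We apply it as in the usual proof of Petersen's theorem on cubic
graphs.

\begin{lemma}
\label{match}
If a bipartite quadrilateral mesh of a connected closed surface has an even
number of faces, then its faces can be partitioned into pairs that share an
edge.
\end{lemma}

\begin{proof}
The dual graph is connected and has even order, so Tutte's condition holds for
$X=\emptyset$. Let $X$ be a nonempty set of faces, and let $Y$ be a component
left by deleting $X$ from the dual graph. The mesh edges with a face of $Y$ on
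exactly one side form a nonempty graph with all degrees even. This graph
contains a cycle, so, being simple and bipartite, it has at least four edges.
Each of these edges has a face of $X$ on its other side. The faces of $X$ have
only $4|X|$ sides, so there are at most $|X|$ components.
\end{proof}

\begin{lemma}
\label{mirror}
Suppose that a cycle $C$ of $c$ edges cuts a quadrilateral mesh of the boundary
of a ball into disks $D$ and $D'$, with $d$ faces each, and that some
isomorphism from $D$ to $D'$ fixes every vertex and edge of $C$. Then the mesh
extends to a hexahedral mesh of the ball with $4d+c$ hexahedra, each of which
meets the boundary of the ball in a single cell.
\end{lemma}

\begin{proof}
We build a model of the ball from Figure~\ref{fig}, right. Let
$a_0,\dots,a_4$ be the points of the vertical axis at heights $-4,-3,0,3,4$,
and let $S$ be the quadrilateral with corners
\[
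s_0=s_4=(4,0),\qquad s_1=(2,-1),\qquad s_2=(1,0),\qquad s_3=(2,1).
\]
The triangle $a_0s_0a_4$ is tiled by $S$ and the four convex quadrilaterals
$a_{i-1}s_{i-1}s_ia_i$. Rotate it about the axis. It sweeps out a double cone
$M$, which is a ball.

Identify $D$ with the unit disk, and so $C$ with the unit circle. Then $S$
sweeps out a ring $C\times S$, and the other four quadrilaterals sweep out
slabs $D\times I_i$, where $I_i=[i-1,i]$. Explicitly, define $a_t$ and $s_t$
for $0\le t\le4$ by piecewise linear interpolation. If $x\in D$ has polar
coordinates $(\rho,\theta)$, then $(x,t)$ denotes the point
$(1-\rho)a_t+\rho s_t$ rotated through the angle $\theta$. These points are all
distinct, except that $(x,0)=(x,4)$ for $x\in C$. The point $(x,t)$ belongs to
the ring just when $x\in C$, and is then the point $(x,s_t)$ of $C\times S$.
The boundary of $M$ consists of $D\times\{0\}$ and $D\times\{4\}$ joined along
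$C$, so by hypothesis it is isomorphic to the given mesh.

Divide $M$ into the $4d$ hexahedra $f\times I_i$, for $f$ a face of $D$, and
the $c$ hexahedra $e\times S$, for $e$ an edge of $C$. Their intersections are
\begin{align*}
(e\times S)\cap(e'\times S)&=(e\cap e')\times S,\\
(e\times S)\cap(f\times I_i)&=(e\cap f)\times I_i,\\
(f\times I_i)\cap(g\times I_j)&=(f\cap g)\times(I_i\cap I_j)
   \qquad\text{if }\{i,j\}\ne\{1,4\},\\
(f\times I_1)\cap(g\times I_4)&=(f\times\{0\})\cap(g\times\{4\}).
\end{align*}
The first three are products of cells, and hence cells. The last is a cell
because the given boundary mesh is a cell complex. Finally, $\partial M$ meets
$f\times I_1$ in $f\times\{0\}$, meets $f\times I_4$ in $f\times\{4\}$, meets
$e\times S$ in $e\times\{0\}$, and misses the two middle slabs.
\end{proof}

We can now assemble the mesh. The following is Theorem~2 of~\cite{Epp}, with an
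explicit constant.

\begin{theorem}
\label{ball}
Every quadrilateral mesh of the boundary of a ball with an even number $n$ of
faces extends, without subdivision of the boundary, to a hexahedral mesh of the
ball with $34n$ hexahedra.
\end{theorem}

\begin{proof}
Carry out Steps 1--3, taking the pairs from Lemma~\ref{match}. Paired faces $f$
and $f'$ intersect in a cell, so they intersect exactly in their common edge
$e$. Their chamber is thus the cone over a disk, and is a ball. By
Lemma~\ref{walls} its boundary carries a quadrilateral mesh, a subcomplex
of~$K$.

The four-edge cycle $C$ around the erased wall cuts this mesh into two disks.
One consists of $f$ and its three remaining walls, and the other of $f'$ and
its three remaining walls. Each has $1+3\cdot5=16$ faces. The isomorphism from
$f$ to $f'$ that fixes both ends of $e$ preserves colors, because colors
alternate around each face. Since Step~2 depends only on the colors, this
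isomorphism extends to one between the two disks that fixes $C$.
Lemma~\ref{mirror} therefore fills the chamber with $4\cdot16+4=68$ hexahedra.
There are $n/2$ chambers, for a total of $34n$.

Hexahedra in different chambers can meet only on the boundaries of those
chambers. Each meets the boundary of its own chamber in a single cell of $K$,
so by Lemma~\ref{walls} their intersection is a cell.
\end{proof}

A different wall lowers the constant. In Step~2, subdivide each black spoke as
$b,b_1,b_2,o$ and each white spoke as $w,w_1,o$. Give the wall over $bw$ two
interior vertices $x,y$ and the four quadrilaterals
\[
b\,b_1\,x\,w,\qquad b_1\,b_2\,y\,x,\qquad b_2\,o\,w_1\,y,\qquad w_1\,w\,x\,y.
\]
Any two of these are disjoint or intersect in an edge, and each meets each of
the three sides of the wall in a single cell. A wall meets another wall, or
$\partial P$, only in one side or in $o$, so Lemma~\ref{walls} still holds. The
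rest of the proof is unchanged, with $d=13$ and $c=6$. It gives 58 hexahedra
per chamber, or $29n$ in all.

\section{Generalizations}

Eppstein extends his theorem to polyhedra of any topology whose boundary mesh
$B$ is bipartite and has an even number of faces in each component. Reflection
handles these too, with prisms in place of pyramids.

Cut every face of $B$ along the diagonal joining its black vertices, and extend
this triangulation of $\partial P$ to a topological triangulation of $P$. (One
way is to triangulate $P$ so that the boundary triangles are subdivided, attach
a collar of prisms over the original triangles, and cone the cells joining the
two ends of the collar from interior points, in order of dimension.)

\begin{theorem}
Let $P$ be a polyhedral $3$-manifold bounded by a bipartite mesh $B$ of $n$
quadrilaterals, an even number in each component. If a triangulation as above
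has $t$ tetrahedra, then $B$ extends to a hexahedral mesh of $P$ with $4t+71n$
hexahedra.
\end{theorem}

\begin{proof}
As in~\cite{Epp}, split each tetrahedron into four hexahedra, one at each
corner. This refines $B$ to a mesh $B^*$ with six quadrilaterals in each face.
Attach a collar $\partial P\times[0,2]$ along its level~2; the result is
homeomorphic to $P$. Put $B$ on level~0, and fill the part between levels 1
and~2 with the $6n$ hexahedra of $B^*\times[1,2]$.

What remains are the prisms $f\times[0,1]$ over the faces of $B$, separated by
walls $e\times[0,1]$. Bisect $v\times[0,1]$ for each black vertex $v$, so that
every wall is a hexagon. Draw a smaller hexagon inside it, join corresponding
corners, and halve the small hexagon by the long diagonal from the corner
corresponding to the black end of $e\times\{0\}$. Each of the eight resulting
quadrilaterals meets the boundary of the wall in one edge or not at all. As in
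Lemma~\ref{walls}, the walls and the meshes on levels 0 and~1 form a cell
complex.

Apply Lemma~\ref{match} to each component of $B$, and merge paired prisms. The
color-preserving isomorphism between paired faces respects the black diagonals,
and so also $B^*$. Hence Lemma~\ref{mirror} applies to each chamber, with
$d=1+6+3\cdot8=31$ and $c=6$. This adds $130\cdot n/2=65n$ hexahedra.

The chambers fit together as in Theorem~\ref{ball}. They are disjoint from the
split tetrahedra, and each hexahedron of the layer in between meets level~1 in
a single face and level~2 in a single face. So all the remaining intersections
are cells as well.
\end{proof}

\section{Conclusions}

A two-coloring makes all the pyramids over a quadrilateral mesh alike, a
matching arranges them in mirror pairs, and a product fills each pair. This
proves the Thurston--Mitchell theorem and Eppstein's linear bound at once. We
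leave three questions.

\begin{itemize}
\item What is the smallest constant that can replace 29?

\item Our elements are curved, and we make no claim about meshes of convex
hexahedra. Can the reduction to mirror pairs be combined with the geometric
constructions of~\cite{SZ} to produce such meshes?

\item Erickson's characterization~\cite{Eri} includes some domains whose
boundary meshes are not bipartite. Can these be meshed by reflection as well?
\end{itemize}

\end{document}
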